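# A criterion for the separability of subgroups of solvable groups by root classes of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a root class of periodic groups, and let $\mathfrak P$ be the set of primes that occur as orders of elements of $\mathcal C$-groups. A group has the property $\mathcal C\text{-}\mathfrak{Sep}$ if its $\mathfrak P'$-isolated subgroups are $\mathcal C$-separable. Sokolov gave a condition which guarantees this property for a nilpotent group and is necessary in the absence of torsion. For every such $\mathcal C$, we determine all nilpotent groups, and indeed all solvable groups, with $\mathcal C\text{-}\mathfrak{Sep}$. If $\mathcal C$ consists of finite or of solvable groups, the same criterion holds for radical groups, in particular for locally nilpotent ones. It fails for locally solvable groups.

## 1. Introduction

For a class of groups $\mathcal C$ and a group $X$, write $\mathcal C^*(X)$ for the set of normal subgroups $N$ with $X/N\in\mathcal C$. Following Mal'cev [6], we call a subgroup $Y\le X$ *$\mathcal C$-separable* if $Y=\bigcap_{N\in\mathcal C^*(X)}YN$. For $Y=1$ this says that $X$ is *residually a $\mathcal C$-group*.

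A class containing a non-trivial group is a *root class* if it is closed under subgroups and extensions and contains the Cartesian power $\prod_{y\in Y}X$ whenever it contains $X$ and $Y$. Such classes go back to Gruenberg [3]. Separability by them enters many theorems on the residual properties of free constructions.

**Throughout the paper, $\mathcal C$ is a root class consisting of periodic groups.** We denote by $\mathfrak P=\mathfrak P(\mathcal C)$ the set of primes that are orders of elements of $\mathcal C$-groups, and by $\mathfrak P'$ the set of the remaining primes. The periodic $\mathfrak P$-groups of finite exponent form a root class $\mathcal D$. It is closed under quotients, and $\mathfrak P(\mathcal D)=\mathfrak P$.

A subgroup $Y\le X$ is *$\mathfrak P'$-isolated*, or here simply *isolated*, if $x^q\in Y$ with $q\in\mathfrak P'$ implies $x\in Y$. The smallest isolated subgroup containing $Y$ is denoted by $\operatorname{Is}(X,Y)$. Every $\mathcal C$-separable subgroup is isolated. If the converse holds in $X$, then $X$ has the *property $\mathcal C\text{-}\mathfrak{Sep}$* [12].

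For the class of all finite groups, this property means that every subgroup is finitely separable. Mal'cev [6] proved it for his bounded solvable groups and obtained the converse in the torsion-free case. The nilpotent groups with this property are known from the work of Smirnov [10] and Menth [7]. Robinson, Russo and Vincenzi [9] studied it for nilpotent, solvable and locally finite groups and classified the FC-groups that have it.

For the class of finite $p$-groups, Loginova [4] established the property in finitely generated nilpotent groups. Cutolo and Smith [2] described the polycyclic residually $p$-finite groups in which each subgroup has finite $p'$-index in its pro-$p$ closure.

The work closest to ours is that of Sokolov, who treated finite $\mathfrak P$-groups in [11] and arbitrary $\mathcal C$ in [12]. He calls an abelian group *weakly $\mathcal C$-bounded* if, in each of its quotients, the $p$-components with $p\in\mathfrak P$ have finite exponent. It is *$\mathcal C$-bounded* if, in addition, each of these components has at most the cardinality of some $\mathcal C$-group. The same terms are applied to nilpotent groups having a finite central series with such factors.

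The main theorem of [12] states that $\mathcal C$-bounded nilpotent groups have $\mathcal C\text{-}\mathfrak{Sep}$. It is also shown there that, in general, boundedness is not necessary, weak boundedness is not sufficient, and the theorem does not extend to supersolvable groups. We give a necessary and sufficient condition which accounts for all three facts.

## 2. Main results

Consider the following conditions on a group $X$.

- $(\alpha)$ No section of $X$ is a $p$-quasicyclic group with $p\in\mathfrak P$.
- $(\beta)$ For each $p\in\mathfrak P$, there is $N\in\mathcal C^*(X)$ such that $[N,N]$ has no elements of order $p$.
- $(\gamma)$ Every finite quotient of $X$ has a normal Hall $\mathfrak P'$-subgroup.

For nilpotent groups, $(\alpha)$ is weak $\mathcal C$-boundedness and $(\gamma)$ always holds. For torsion-free groups, $(\beta)$ always holds.

**Theorem 2.1.** *A solvable group $X$ has the property $\mathcal C\text{-}\mathfrak{Sep}$ if and only if $X/\operatorname{Is}(X,1)$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$.*

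Here $\operatorname{Is}(X,1)=1$ exactly when $X$ has no $\mathfrak P'$-torsion.

We prove a more general statement, which needs two definitions. A group is *radical* if it has an ascending normal series with locally nilpotent factors. As in [12], $X$ is *$\mathcal C$-quasiregular with respect to* $Y\le X$ if each $M\in\mathcal C^*(Y)$ contains $N\cap Y$ for some $N\in\mathcal C^*(X)$.

**Theorem 2.2.** *Let $X$ be a radical group.*

1. *If $X$ satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$, then it has $\mathcal C\text{-}\mathfrak{Sep}$ and is $\mathcal C$-quasiregular with respect to every subgroup.*
2. *If $X$ has $\mathcal C\text{-}\mathfrak{Sep}$ and no $\mathfrak P'$-torsion, then it satisfies $(\alpha)$ and $(\gamma)$. It also satisfies $(\beta)$, provided that $\mathcal C=\mathcal D$ or that all quotients of $X$ lying in $\mathcal C$ are solvable.*

The proviso is met if $X$ is solvable, or if $\mathcal C$ consists of finite groups or of solvable groups. We do not know whether it can be dropped in the remaining cases. Theorem 2.2 becomes false if "radical" is replaced by "locally solvable" (Example 8.2).

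**Corollary 2.3.** *A nilpotent group has $\mathcal C\text{-}\mathfrak{Sep}$ if and only if it is weakly $\mathcal C$-bounded and, for each $p\in\mathfrak P$, its subgroup $T_p$ of $p$-elements has an abelian normal subgroup $A$ with $T_p/A\in\mathcal C$.*

In a $\mathcal C$-bounded nilpotent group, $T_p$ itself lies in $\mathcal C$ [12, Proposition 6.1]. So the separability assertion of [12, Theorem 2.2] is the case $A=1$.

**Corollary 2.4.** *All subgroups of a radical group $X$ are finitely separable if and only if $X$ has no quasicyclic sections and, for each prime $p$, has a subgroup of finite index whose commutator subgroup contains no elements of order $p$.*

For the class of all finite groups, Corollary 2.3 recovers the known description from [7, 9, 10]. We claim no priority for it, or for the special cases of Corollary 2.4 contained in [6, 7, 9, 10].

None of the three conditions can be omitted. A $p$-quasicyclic group with $p\in\mathfrak P$ violates only $(\alpha)$. The central product constructed in [12, Section 9] violates only $(\beta)$. If $2\notin\mathfrak P$, the group $\langle a,b;\ a^{-1}ba=b^{-1}\rangle$ violates only $(\gamma)$.

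## 3. An application

Separability and quasiregularity are the two properties through which bounded nilpotent groups are applied to free constructions in [12]. Theorem 2.2 supplies both for a wider family of groups. We record one consequence.

**Theorem 3.1.** *Let $P$ be the free product of groups $A$ and $B$ with an amalgamated subgroup $U$ that is isolated in $A$ and is a retract of $B$. Suppose that $A$ is a radical group without $\mathfrak P'$-torsion satisfying $(\alpha)$, $(\beta)$ and $(\gamma)$. Then $P$ is residually a $\mathcal C$-group if and only if $B$ is.*

Section 4 collects preliminary facts. Sections 5 and 6 deal with the sufficiency and the necessity of our conditions. The theorems are deduced in Section 7, and Section 8 contains two examples.

## 4. Some auxiliary statements

We write $X^n$ for the subgroup generated by the $n$th powers, $X^{(i)}$ for the terms of the derived series, and $\tau(X)$ for the largest periodic normal subgroup. A cardinal is *small* if it is at most the cardinality of some $\mathcal C$-group. A set is small if its cardinality is.

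**Proposition 4.1.**

1. *$\mathcal C\subseteq\mathcal D$, finite cardinals are small, and every small solvable $\mathcal D$-group lies in $\mathcal C$.*
2. *If $\lambda$ and $\mu$ are small, then so are $\lambda\mu$ and $\lambda^\mu$.*
3. *The set $\mathcal C^*(X)$ is closed under finite intersections. If $M\in\mathcal C^*(X)$ and $L\in\mathcal C^*(M)$, then the normal core of $L$ in $X$ lies in $\mathcal C^*(X)$.*

*Proof.* Statement 1 is contained in [12, Propositions 4.1–4.3]. The others follow from the definition of a root class. For the last assertion, note that the quotient of $M$ by the core embeds in a Cartesian power of $M/L$ indexed by $X/M$. ∎

**Proposition 4.2** [12, Theorem 2.1, Propositions 5.1 and 6.2].

1. *For an abelian group, condition $(\alpha)$, weak $\mathcal C$-boundedness and $\mathcal C\text{-}\mathfrak{Sep}$ are equivalent. Such a group has finite torsion-free rank, and each of its proper isolated subgroups lies in a subgroup of prime index $p\in\mathfrak P$.*
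2. *If $X$ is a weakly $\mathcal C$-bounded nilpotent group and the exponent of $Y\le X$ is a $\mathfrak P$-number $m$, then $X^n\cap Y=1$ for some power $n$ of $m$.*

Condition $(\alpha)$ passes to sections. It is also preserved by extensions, because a quasicyclic group is isomorphic to each of its non-trivial quotients. Hence it coincides with weak $\mathcal C$-boundedness for nilpotent groups too.

The *$\mathcal C$-closure* of $Y\le X$ is $\operatorname{Cl}(Y)=\bigcap_{N\in\mathcal C^*(X)}YN$. It is isolated, and it is normal if $Y$ is. Since $[YN,YN]\le[Y,Y]N$, we have
$$[\operatorname{Cl}(Y),\operatorname{Cl}(Y)]\le\operatorname{Cl}([Y,Y]).\tag{$*$}$$

**Proposition 4.3.**

1. *In a group without $\mathfrak P'$-torsion, every periodic subgroup is isolated.*
2. *The property $\mathcal C\text{-}\mathfrak{Sep}$ passes to isolated subgroups. It passes to quotients if $\mathcal C$ is closed under quotients.*
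3. *Let $X$ have $\mathcal C\text{-}\mathfrak{Sep}$, and let $L\le K\le X$, where $L$ is isolated in $X$ and $[K:L]$ is finite. Then $N\cap K\le L$ for some $N\in\mathcal C^*(X)$.*

*Proof.* 1. If $q\in\mathfrak P'$ and $x^q$ has finite order, then the order of $x$ is finite and prime to $q$. Hence $x\in\langle x^q\rangle$.

2\. An isolated subgroup of an isolated subgroup is isolated, and so is the preimage of an isolated subgroup of a quotient. The separating normal subgroups can then be intersected with the subgroup or projected to the quotient.

3\. Choose $N$ so that $LN$ misses a representative of each non-trivial coset of $L$ in $K$. Then $LN\cap K=L$. ∎

We use the following standard facts on radical groups [8]. Their sections are radical, and they are locally finite if periodic. The Hirsch–Plotkin radical (the largest locally nilpotent normal subgroup) of a radical group contains its own centralizer.

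The next proposition is essentially due to Mal'cev and Charin. The classical theorems quoted in its proof can be found in [5, 8, 14].

**Proposition 4.4.** *Let $G$ be a radical group with $\tau(G)=1$.*

1. *If every abelian subgroup of $G$ has finite torsion-free rank, then $G$ is solvable.*
2. *If $G$ satisfies $(\alpha)$, then it is solvable and all its sections of finite exponent are finite.*

*Proof.* 1. The Hirsch–Plotkin radical $R$ of $G$ is torsion-free. By Mal'cev's theorem, a torsion-free locally nilpotent group whose abelian subgroups have finite rank is nilpotent of finite rank. So the upper central factors of $R$ are torsion-free of finite rank. If $C$ is the kernel of the action of $G$ on these factors, then $G/C$ is linear over $\mathbb Q$.

Locally solvable linear groups are solvable (Zassenhaus). Transfinite induction along an ascending series with locally nilpotent factors therefore shows that $G/C$ is solvable. The group $C/C_C(R)$ stabilizes a finite normal series of $R$ and is thus nilpotent (Kaluzhnin). Finally, $C_C(R)\le R$. Hence $G$ is solvable.

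2\. By Statement 1 and Proposition 4.2, $G$ is solvable of finite Hirsch length. We use induction on this length. If $G\ne1$, take a maximal abelian normal subgroup $A$. It is torsion-free of finite rank $r\ge1$. Put $S/A=\tau(G/A)$.

The group $S/C_S(A)$ is a periodic subgroup of $\mathrm{GL}_r(\mathbb Q)$, so it is finite. The group $C_S(A)$ is locally finite modulo its center. By Schur's theorem its commutator subgroup is periodic, hence trivial. Thus $C_S(A)=A$ and $S/A$ is finite.

Sections of finite exponent are finite in $A$, in $S/A$ and, by induction, in $G/S$. The same then holds in $G$. ∎

## 5. Power regularity and $\mathcal C$-quasiregularity

In this section, $k,m,n,r$ denote $\mathfrak P$-numbers. Call $X$ *power regular* if, for each $Y\le X$ and each $m$, there is $n$ such that
$$X^n\cap Y\le Y^m.$$

**Proposition 5.1.**

1. *Subgroups and quotients of a power regular group are power regular.*
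2. *Let $A$ be normal in $X$. If $X/A$ is power regular and the above requirement holds for all $Y\le A$, then $X$ is power regular.*

*Proof.* 1. For subgroups this is clear. For a quotient $X/L$ and $Y\ge L$, use the equality $X^nL\cap Y=(X^n\cap Y)L$.

2\. Given $Y$ and $m$, choose a multiple $k$ of $m$ with $X^k\cap Y\cap A\le Y^m$. Then choose a multiple $n$ of $k$ with $X^n\cap YA\le Y^kA$. An element $y\in X^n\cap Y$ has the form $ua$ with $u\in Y^k$ and $a\in A$. Here $a=u^{-1}y\in X^k\cap Y\cap A\le Y^m$, so $y\in Y^m$. ∎

**Proposition 5.2.** *Let $G$ be a solvable group that satisfies $(\alpha)$ and whose sections of finite exponent are finite.*

1. *If $F$ is a finite normal $\mathfrak P$-subgroup of $G$, then some subgroup of finite index meets $F$ trivially.*
2. *If $G$ satisfies $(\gamma)$, then it is power regular.*

*Proof.* 1. We use induction on the derived length of $G/F$, the case $G=F$ being trivial. Replacing $G$ by $C_G(F)$ and $F$ by its center does not increase this length. So we may assume that $F$ is central.

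Let $B/F$ be the last non-trivial term of the derived series of $G/F$. Then $B$ is nilpotent, and $B^n\cap F=1$ for some $n$ by Proposition 4.2. The group $B/B^n$ is a finite normal $\mathfrak P$-subgroup of $G/B^n$. By induction, $G$ has a subgroup $M$ of finite index with $M\cap B=B^n$. Hence $M\cap F=1$.

2\. We use induction on the derived length. Let $A$ be the last non-trivial term of the derived series. By Proposition 5.1, it suffices to consider $Y\le A$. Given $m$, Proposition 4.2 applied to $A/Y^m$ yields $k$ with $A^k\cap Y\le Y^m$.

By Statement 1, the finite $\mathfrak P$-group $A/A^k$ maps injectively into a finite quotient of $G/A^k$. The map remains injective after we factor out the normal Hall $\mathfrak P'$-subgroup of that quotient. If $n$ is the exponent of the resulting $\mathfrak P$-group, then $G^n\cap A\le A^k$. Therefore $G^n\cap Y\le Y^m$. ∎

**Proposition 5.3.** *Let $X$ be a radical group satisfying $(\alpha)$, $(\beta)$ and $(\gamma)$.*

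1. *For each $m$, there is $n$ such that $X^n$ has no elements of prime order dividing $m$.*
2. *$X$ is power regular.*
3. *For each $n$, there is $M\in\mathcal C^*(X)$ with $[M,M]\le X^n$.*
4. *$X$ has $\mathcal D\text{-}\mathfrak{Sep}$.*

*Proof.* Put $T=\tau(X)$. By Propositions 4.4 and 5.2, $X/T$ is solvable and power regular, and its sections of finite exponent are finite.

1\. We may assume that $m$ is a prime $p$. Take $N$ as in $(\beta)$. By $(\alpha)$, the $p$-component of $N/[N,N]$ has finite exponent $k$. Since $k$ is a power of $p$, the group $N^k[N,N]/[N,N]$ has no elements of order $p$. Hence neither has $N^k[N,N]$. This subgroup contains $X^{rk}$, where $r$ is the exponent of $X/N$.

2\. Let $Y\le T$, and choose $n$ for $m$ as in Statement 1. The elements of $X^n\cap Y$ have finite orders prime to $m$, so they lie in $Y^m$. Now apply Proposition 5.1.

3\. By $(\beta)$, there is $N\in\mathcal C^*(X)$ such that $[N,N]$ has no elements of prime order dividing $n$. Put $M=(T\cap N)N^n$. The group $N/M$ is a section of $X/T$ of exponent dividing $n$. It is therefore a finite solvable $\mathfrak P$-group, and $M\in\mathcal C^*(X)$.

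The elements of $[T\cap N,T\cap N]$ have finite orders prime to $n$ and thus lie in $X^n$. Hence $M$ is abelian modulo $X^n$.

4\. Let $H_0$ be an isolated subgroup and $K_0=\bigcap_nH_0X^n$ its $\mathcal D$-closure. We have $K_0=H_0(X^n\cap K_0)$ for all $n$, so Statement 2 gives $K_0=H_0K_0^m$ for all $m$.

Suppose that $H_0\ne K_0$. Let $L$ be the core of $H_0$ in $K_0$, which is isolated, and put $H=H_0/L$ and $K=K_0/L$. Then $K$ is a non-trivial power regular group without $\mathfrak P'$-torsion. Its subgroup $H$ is isolated, has trivial core, and satisfies $K=HK^m$ for all $m$.

We claim that there are a normal subgroup $A$ of $K$ and a number $m$ with
$$(H\cap A)A^m\ne A.\tag{$**$}$$

Suppose first that the image of $K_0\cap T$ in $K$ is non-trivial. Let $A$ be a non-trivial primary component of its Hirsch–Plotkin radical. Then $A$ is a $p$-group with $p\in\mathfrak P$, and its elements are images of $p$-elements of $T$. By Statement 1, $A$ has finite exponent $m$. As $A\not\le H$, we obtain $(**)$.

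If that image is trivial, then $K$ is solvable, and we take any non-trivial abelian normal subgroup $A$. Then $H\cap A$ is a proper isolated subgroup of $A$, and Proposition 4.2 gives $(**)$ with $m$ prime. This proves the claim.

Put $G=HA$ and choose $n$ with $K^n\cap A\le A^m$. Then $[H^n,A]\le A^m$, so $M=H^nA^m$ is normal in $G$. For $g\in G$ we have $g^n\in H^nA=MA$, whence $g^{nm}\in M$. Thus $G^{nm}\le HA^m$. Choosing $r$ with $K^r\cap G\le G^{nm}$, we get
$$G=G\cap HK^r=H(G\cap K^r)\le HA^m.$$
Intersecting with $A$ contradicts $(**)$. ∎

**Proposition 5.4.** *Let $G\in\mathcal D$, and let $\mathcal C^*(G)$ contain an abelian subgroup $A$. Then every subgroup $Y$ of $G$ is $\mathcal C$-separable, and $G$ is $\mathcal C$-quasiregular with respect to $Y$.*

*Proof.* Let $U\le V\le A$ with $V/U$ small. Choose $B\le A$ maximal subject to $B\cap V=U$. Then all elements of prime order of $A/B$ lie in $VB/B\cong V/U$. Since $A/B$ is a direct product of cyclic groups of bounded orders, it is small. By Proposition 4.1, the core $N$ of $B$ in $G$ satisfies
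$$N\in\mathcal C^*(G),\qquad N\le A,\qquad UN\cap V=U.$$

Let $x\in G\setminus Y$. If $x\notin YA$, then $A$ separates $x$ from $Y$. Otherwise $x=ya$ with $y\in Y$ and $a\in A\setminus Y$. Taking $U=Y\cap A$ and $V=U\langle a\rangle$, we find that $a\notin UN=YN\cap A$. Hence $x\notin YN$.

For $M\in\mathcal C^*(Y)$, take $U=M\cap A$ and $V=Y\cap A$. Then $N\cap Y=N\cap V\le M$. ∎

## 6. The structure of groups with the property $\mathcal C\text{-}\mathfrak{Sep}$

**Proposition 6.1.** *Let $X$ have $\mathcal C\text{-}\mathfrak{Sep}$ and no $\mathfrak P'$-torsion. Let $T_1\ge T_2\ge\cdots$ be locally finite normal subgroups of $X$ such that each member of $\mathcal C^*(X)$ contains some $T_i$. Then, for each prime $p$, some $T_i$ has no elements of order $p$.*

*Proof.* Suppose not. Since $X$ is residually a $\mathcal C$-group, $\bigcap_iT_i=1$. We construct finite $p$-subgroups $1=P_0\le P_1\le\cdots$ of $T_1$ and homomorphisms $f_k\colon P_k\to\mathbb Z/p\mathbb Z$. For $k\ge1$, the map $f_k$ will extend $f_{k-1}$ and be non-zero on $P_k\cap T_k$.

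Given $P_{k-1}$, choose $j\ge k$ with $P_{k-1}\cap T_j=1$ and an element $a\in T_j$ of order $p$. Let $S$ be a Sylow $p$-subgroup of the finite group $E=\langle P_{k-1},a\rangle$ containing $P_{k-1}$. Then $Q=S\cap T_j$ is a Sylow $p$-subgroup of $E\cap T_j$, so $Q\ne1$.

Put $P_k=Q\rtimes P_{k-1}$. This finite $p$-group has a normal subgroup $Q_0$ of index $p$ in $Q$, and $P_k/Q_0\cong Q/Q_0\times P_{k-1}$. Hence $f_{k-1}$ has an extension $f_k$ that is non-zero on $Q$.

Let $K=\bigcup_kP_k$ and $f=\bigcup_kf_k$. By Proposition 4.3, there is $N\in\mathcal C^*(X)$ with $N\cap K\le\ker f$. But $N$ contains some $T_k$, and $f$ is non-zero on $K\cap T_k$. This is a contradiction. ∎

**Proposition 6.2.** *Let $X$ be a radical group with $\mathcal D\text{-}\mathfrak{Sep}$ and no $\mathfrak P'$-torsion. Then $X$ satisfies $(\alpha)$ and $(\gamma)$. Moreover, for each $p\in\mathfrak P$, there is a $\mathfrak P$-number $n$ such that $X^n$ has no elements of order $p$.*

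*Proof.* In this proof, closures and the preceding propositions refer to the class $\mathcal D$.

The subgroup $T=\tau(X)$ is isolated, so $G=X/T$ has $\mathcal D\text{-}\mathfrak{Sep}$ and is residually a $\mathcal D$-group. By $(*)$, the closure of an abelian subgroup of $G$ is abelian. Being isolated, it has $\mathcal D\text{-}\mathfrak{Sep}$ and hence finite torsion-free rank. By Proposition 4.4, $G$ is solvable, say of derived length $d$.

Put $X_i/T=\operatorname{Cl}(G^{(i)})$ for $0\le i\le d$. We obtain isolated normal subgroups
$$X=X_0\ge X_1\ge\dots\ge X_d=T\ge X_{d+1}=1.$$
For $i<d$, the factor $X_i/X_{i+1}$ is abelian by $(*)$. It has $\mathcal D\text{-}\mathfrak{Sep}$ by Proposition 4.3, so it satisfies $(\alpha)$.

Fix $p\in\mathfrak P$ and $\mathfrak P$-numbers $n_1\mid n_2\mid\cdots$ such that each $\mathfrak P$-number divides some $n_k$. For $0\le i\le d$, the elements of finite order of $X_i/X_{i+1}$ form a locally finite normal subgroup $S_i$ of $X/X_{i+1}$. Apply Proposition 6.1 to the chain
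$$S_i\cap(X/X_{i+1})^{n_k},\qquad k=1,2,\dots$$
For large $k$, none of these $d+1$ subgroups has elements of order $p$. Then $X^{n_k}$ has none either, as one sees by reducing such an element modulo the first $X_{i+1}$ that does not contain it.

In particular, the $p$-elements of $T$ have bounded orders for each $p\in\mathfrak P$. So $T$ satisfies $(\alpha)$, and hence so does $X$.

Let $\sigma$ map $X$ onto a finite group. We show by descending induction on $i\le d$ that $\sigma(N\cap X_i)$ is a $\mathfrak P'$-group for some $N\in\mathcal D^*(X)$. For $i=d$, apply Proposition 4.3(3) to $T\cap\ker\sigma\le T$.

Suppose that $N$ works for $i+1$, and put $K=N\cap X_i$. The commutator subgroup of $\sigma(K)$ is a $\mathfrak P'$-group, so $\sigma(K)$ has a normal Hall $\mathfrak P'$-subgroup. Its preimage $L$ in $K$ is isolated and of finite index in $K$, and $K$ is isolated in $X$. Proposition 4.3(3) gives $N_1\in\mathcal D^*(X)$ with $N_1\cap K\le L$. Then $N\cap N_1$ works for $i$.

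For $i=0$, the group $\sigma(N)$ is a normal Hall $\mathfrak P'$-subgroup of $\sigma(X)$. This proves $(\gamma)$. ∎

The next proposition leads to $(\beta)$. The counting argument at the end of its proof is the one used in [12, Section 9] for a particular central product.

**Proposition 6.3.** *Suppose that $\mathcal C$ consists of solvable groups. If a locally finite $\mathcal D$-group $G$ has $\mathcal C\text{-}\mathfrak{Sep}$, then $\mathcal C^*(G)$ contains an abelian subgroup.*

*Proof.* By Proposition 4.1, $\mathcal C$ is closed under quotients. All subgroups of $G$ are isolated, so all its sections have $\mathcal C\text{-}\mathfrak{Sep}$. Applying Proposition 6.1 to the derived series and to each prime dividing the exponent, we see that $G$ is solvable. Thus a normal subgroup lies in $\mathcal C^*(G)$ exactly when its index is small. Also, small subsets of $G$ generate small subgroups.

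We use induction on the length of a normal series with elementary abelian factors. Let $A$ be its smallest non-trivial term, regarded as a vector space over $\mathbb F_p$. By induction, there is $M\in\mathcal C^*(G)$ with $[M,M]\le A\le M$. By Proposition 4.1(3), we may replace $G$ by $M$ and so assume that $[G,G]\le A$. Proposition 4.3(3) gives the following fact.

$(\dagger)$ *Every linear functional on $A$ vanishes on $N\cap A$ for some $N\in\mathcal C^*(G)$.*

Suppose that no member of $\mathcal C^*(G)$ is abelian. Then $G$ is not small. Let $\kappa$ be the least cardinal that is not small. It is infinite.

*Step 1. For each small $W\le A$, there is $N\in\mathcal C^*(G)$ with $N\cap W=1$.*

For $1\ne a\in A$, let $h(a)$ be the least index of a normal subgroup of $G$ not containing $a$. Elements with distinct values of $h$ are linearly independent. Indeed, if $h(a_1)<\dots<h(a_s)$, then a normal subgroup of index $h(a_1)$ that misses $a_1$ contains $a_2,\dots,a_s$.

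Choose one element for each value of $h$, and a functional equal to $1$ on all the chosen elements. By $(\dagger)$, a single normal subgroup of small index $\lambda$ misses all of them. Hence $h(a)\le\lambda$ for every $a\ne1$.

For each $1\ne w\in W$, take a normal subgroup of index at most $\lambda$ that misses $w$. The intersection of these subgroups meets $W$ trivially. Its index is at most $\lambda^{|W|}$, which is small.

*Step 2. There is $G_0\in\mathcal C^*(G)$ such that, for every small subgroup $F\le G_0$ and every $N\in\mathcal C^*(G)$, some $x,y\in N\cap G_0$ satisfy*
$$[x,y]\notin\langle\,[x,g]\mid g\in F\,\rangle.$$

Suppose first that, for some $G_0\in\mathcal C^*(G)$, every small subset of $G_0$ is centralized by a member of $\mathcal C^*(G)$. Take $N_1\in\mathcal C^*(G)$ centralizing $F$. The subgroup $N\cap N_1\cap G_0$ is not abelian, and any two of its non-commuting elements will do.

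If there is no such subgroup, put $G_0=G$. Then $N$ contains a small subset $S$ centralized by no member of $\mathcal C^*(G)$. The subgroup $W=\langle[s,g]\mid s\in S,\ g\in F\rangle$ of $A$ is small. By Step 1, there is $N_1\in\mathcal C^*(G)$ with $N_1\le N$ and $N_1\cap W=1$. Choose non-commuting $x\in S$ and $y\in N_1$. Then $1\ne[x,y]\in N_1$, so $[x,y]\notin W$.

*Step 3. Construction of a functional violating $(\dagger)$.*

For ordinals $\xi<\kappa$, we define elements $x_\xi,y_\xi\in G_0$ and functionals $f_\xi$, each extending the previous ones. The domain of $f_\xi$ is $W_\xi=A\cap F_\xi$, where $F_\xi=\langle x_\eta,y_\eta\mid\eta<\xi\rangle$. We start with $f_0=0$ and take unions at limit ordinals.

Suppose that $F_\xi$ and $f_\xi$ are defined. As $F_\xi$ is small, Step 1 gives $N\in\mathcal C^*(G)$ with $N\cap W_\xi=1$. Apply Step 2 to $F_\xi$ and $N$ to obtain $x_\xi$ and $y_\xi$.

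All the commutators $[x_\xi,g]$ with $g\in G$ lie in $N\cap A$, and this subspace meets $W_\xi$ trivially. By the choice of $x_\xi$ and $y_\xi$, we can therefore extend $f_\xi$ to a functional on $A$ which equals $1$ on $[x_\xi,y_\xi]$ and $0$ on $[x_\xi,g]$ for all $g\in F_\xi$. These commutators belong to $W_{\xi+1}$. Let $f_{\xi+1}$ be the restriction of the extended functional to $W_{\xi+1}$.

Extend $\bigcup_{\xi<\kappa}f_\xi$ to a functional $f$ on $A$. Then
$$f([x_\eta,y_\eta])=1,\qquad f([x_\xi,y_\eta])=0\qquad(\eta<\xi<\kappa).$$
Take $N$ for $f$ as in $(\dagger)$. Since $[G:N]<\kappa$, we have $x_\eta N=x_\xi N$ for some $\eta<\xi$. The two displayed commutators are then congruent modulo $N\cap A$, so $f$ takes the same value on them. This is a contradiction. ∎

## 7. Proofs of the theorems and corollaries

**Proof of Theorem 2.2.** 1. For a $\mathfrak P$-number $n$, choose $M$ as in Proposition 5.3(3) and put $D_n=[M,M]M^n$. Then $D_n\le X^n$, and Proposition 5.4 applies to $X/D_n$.

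Let $Y$ be isolated and $x\notin Y$. By Proposition 5.3(4), $x\notin YX^n$ for some $n$, and so $x\notin YD_n$. Proposition 5.4 gives $N\in\mathcal C^*(X)$ with $x\notin YN$.

Now let $Y$ be any subgroup and $L\in\mathcal C^*(Y)$. As $Y/L\in\mathcal D$, power regularity gives $n$ with $X^n\cap Y\le L$. Then $LD_n\cap Y=L$ and $YD_n/LD_n\cong Y/L\in\mathcal C$. By Proposition 5.4, there is $N\in\mathcal C^*(X)$ with $N\cap YD_n\le LD_n$. Hence $N\cap Y\le L$.

2\. Since $\mathcal C\subseteq\mathcal D$, the group $X$ has $\mathcal D\text{-}\mathfrak{Sep}$. Proposition 6.2 gives $(\alpha)$ and $(\gamma)$. For $p\in\mathfrak P$, it also gives a $\mathfrak P$-number $n$ such that $X^n$ has no elements of order $p$. If $\mathcal C=\mathcal D$, we take $N=X^n$ in $(\beta)$.

Suppose instead that all quotients of $X$ lying in $\mathcal C$ are solvable. Replace $\mathcal C$ by the class of solvable $\mathcal C$-groups. This is a root class closed under quotients, and neither $\mathfrak P$ nor $\mathcal C^*(X)$ changes. The group $X/X^n$ is locally finite and has $\mathcal C\text{-}\mathfrak{Sep}$. By Proposition 6.3, there is $N\in\mathcal C^*(X)$ with $[N,N]\le X^n$. This proves $(\beta)$. ∎

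**Proof of Theorem 2.1.** The normal subgroup $I=\operatorname{Is}(X,1)$ lies in every isolated subgroup, and in particular in every member of $\mathcal C^*(X)$. Hence $X$ has $\mathcal C\text{-}\mathfrak{Sep}$ if and only if $X/I$ has. The latter group is solvable and has no $\mathfrak P'$-torsion, so Theorem 2.2 applies. ∎

**Proof of Corollary 2.3.** Let $X$ be nilpotent. Then $\operatorname{Is}(X,1)$ is the subgroup of its $\mathfrak P'$-elements. Factoring it out affects neither $(\alpha)$ nor the groups $T_p$ with $p\in\mathfrak P$, so we may assume that it is trivial. By Theorem 2.1, it remains to show that, under $(\alpha)$, condition $(\beta)$ is equivalent to the condition on the groups $T_p$.

If $N$ is as in $(\beta)$, then $T_p\cap N$ is an abelian member of $\mathcal C^*(T_p)$.

Conversely, let $A\in\mathcal C^*(T_p)$ be abelian. By weak boundedness, $T_p$ has finite exponent. Proposition 4.2 gives a power $n$ of $p$ with $X^n\cap T_p=1$. The subgroup $M=T_p\times X^n$ contains $\tau(X)$, so $X/M$ is a finite $p$-group by Proposition 4.4. Since $A\times X^n\in\mathcal C^*(M)$, its core $N$ in $X$ lies in $\mathcal C^*(X)$. Finally, $[N,N]\le X^n$ has no elements of order $p$. ∎

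**Proof of Corollary 2.4.** Apply Theorem 2.2 to the class of all finite groups. Here $\mathfrak P'$ is empty, so every subgroup is isolated and $(\gamma)$ holds. The proviso is met because finite radical groups are solvable. Passing to the core shows that the subgroup in $(\beta)$ need not be assumed normal. ∎

**Proof of Theorem 3.1.** Necessity holds because $B\le P$. For sufficiency we use [13, Theorem 2], also stated as [12, Proposition 8.1]. It asserts that $P$ is residually a $\mathcal C$-group if $A$ and $B$ are, $U$ is a retract of $B$ and is $\mathcal C$-separable in $A$, and $A$ is $\mathcal C$-quasiregular with respect to $U$. As $1$ and $U$ are isolated in $A$, Theorem 2.2(1) supplies all the conditions on $A$. ∎

## 8. The examples

**Example 8.1.** Let $X=\mathbb Z^r\rtimes_\varphi\mathbb Z$ with $\varphi\in\mathrm{GL}_r(\mathbb Z)$. Then *$X$ has $\mathcal C\text{-}\mathfrak{Sep}$ if and only if, for each $p\in\mathfrak P$, the order of $\varphi$ modulo $p$ is a $\mathfrak P$-number.*

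Since $X$ is polycyclic and torsion-free, only $(\gamma)$ is in question. For $p\in\mathfrak P$, a normal $\mathfrak P'$-subgroup of the quotient $\mathbb F_p^{\,r}\rtimes\langle\varphi\bmod p\rangle$ centralizes $\mathbb F_p^{\,r}$ and is therefore trivial. This gives necessity.

Conversely, write a finite quotient of $X$ as $B\langle t\rangle$, where $B$ is the image of $\mathbb Z^r$ and $t$ acts as $\varphi$. Let $s$ be the $\mathfrak P'$-part of $t$. For $p\in\mathfrak P$, it acts trivially on $B/B^p$ and hence on the $p$-component of $B$. So $s$ and the $\mathfrak P'$-component of $B$ generate a normal Hall $\mathfrak P'$-subgroup.

**Example 8.2.** *If $\mathfrak P$ is infinite, there is a locally finite, locally solvable $\mathfrak P$-group that satisfies $(\alpha)$, $(\beta)$ and $(\gamma)$ but does not have $\mathcal C\text{-}\mathfrak{Sep}$.* The construction is in the spirit of Baer's groups with finite Sylow subgroups [1].

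Take distinct primes $p_1,p_2,\ldots\in\mathfrak P$. Let $G_1$ have order $p_1$, and let $H_1=1$. Given $H_k\le G_k$, let $V_{k+1}$ be the permutation module over $\mathbb F_{p_{k+1}}$ on the cosets of $H_k$ in $G_k$. Let $v$ be a basis vector with stabilizer $H_k$, and put
$$G_{k+1}=V_{k+1}\rtimes G_k,\qquad H_{k+1}=v^{-1}G_kv.$$
Then $H_{k+1}\cap G_k=H_k$ and $H_{k+1}V_{k+1}=G_{k+1}$.

Let $X=\bigcup_kG_k$, $H=\bigcup_kH_k$ and $R_k=\langle V_j\mid j>k\rangle$. We have $X=R_k\rtimes G_k$, so $R_k\in\mathcal C^*(X)$. The orders of the elements of $R_k$ involve only the primes $p_j$ with $j>k$. This gives $(\beta)$. It also shows that the $p$-elements of $X$ have bounded orders for each $p$, which gives $(\alpha)$. Condition $(\gamma)$ holds because $X$ is a $\mathfrak P$-group.

Each $N\in\mathcal C^*(X)$ contains some $R_k$, since $X/N$ has finite exponent. Therefore $HN\ge H_{k+1}V_{k+1}R_{k+1}=X$. On the other hand, $H\cap G_1=1$. Thus $H$ is a proper isolated subgroup of $X$ that is not $\mathcal C$-separable.

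## References

1. R. Baer, Lokal endlich-auflösbare Gruppen mit endlichen Sylowuntergruppen, J. Reine Angew. Math. 239/240, 109–144.
2. G. Cutolo, H. Smith, A note on polycyclic residually finite-$p$ groups, Glasgow Math. J. 52 (2010).
3. K. W. Gruenberg, Residual properties of infinite soluble groups, Proc. London Math. Soc. (3) 7 (1957), 29–62.
4. E. D. Loginova, Residual finiteness of the free product of two groups with commuting subgroups, Sib. Math. J. 40 (1999), 341–350.
5. A. I. Mal'cev, On certain classes of infinite solvable groups, Mat. Sb. 28 (1951), 567–588.
6. A. I. Mal'cev, On homomorphisms onto finite groups, Ivanov. Gos. Ped. Inst. Uchen. Zap. 18 (1958), 49–60.
7. M. Menth, Nilpotent groups with every quotient residually finite, J. Group Theory 5 (2002), 199–217.
8. D. J. S. Robinson, *Finiteness Conditions and Generalized Soluble Groups*, Parts 1 and 2, Springer, 1972.
9. D. J. S. Robinson, A. Russo, G. Vincenzi, On groups whose subgroups are closed in the profinite topology, J. Pure Appl. Algebra 213 (2009), 421–429.
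10. D. M. Smirnov, On the theory of finitely approximable groups, Ukrain. Mat. Zh. 15 (1963), 453–457.
11. E. V. Sokolov, Separability of subgroups of nilpotent groups in the class of finite $\pi$-groups, Sib. Math. J. 55 (2014), 1126–1132.
12. E. V. Sokolov, On the separability of subgroups of nilpotent groups by root classes of groups, arXiv:2202.01378.
13. E. V. Sokolov, E. A. Tumanova, Sufficient conditions for the root-class residuality of certain generalized free products, Sib. Math. J. 57 (2016), 135–144.
14. B. A. F. Wehrfritz, *Infinite Linear Groups*, Springer, 1973.
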